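\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[parfill]{parskip}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{The blocks of the symmetric group over a commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the blocks of the symmetric group algebra, and of the Hecke algebra of type $A$, over any connected commutative ring. They are labelled by the simultaneous cores for the successive steps of a Euclidean algorithm. We also find the $\pi$-blocks of the alternating groups for any set of primes $\pi$, of the double covers of the symmetric groups for any set of odd primes, and of the finite general linear and unitary groups for any set of non-defining primes.
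\end{abstract}

\maketitle

\section{Introduction}

Over a field of characteristic $p$, the blocks of the symmetric group $\fS_n$ are given by a rule conjectured by Nakayama and proved by Brauer and Robinson: two partitions of $n$ lie in the same block exactly when they have the same $p$-core \cite[6.1.21]{JK}. The same rule holds for the Hecke algebra, with $p$ replaced by the quantum characteristic \cite{DJ,JM}.

Over a ring such as $\ZZ[1/2]$, or the localisation of $\ZZ$ at two primes, there is a whole set $\pi$ of primes which are not invertible. One is then led to the \emph{$\pi$-blocks} of a finite group. These are the smallest non-empty sets of irreducible characters which are unions of $p$-blocks for every $p\in\pi$. A general theory of such blocks can be found in \cite{Robinson}, and for $\pi$-separable groups in \cite{Slattery}.

Blocks for different primes have been compared in several ways. Navarro and Willems asked when a $p$-block can be a block for a second prime \cite{NW}. Bessenrodt, Malle and Olsson studied when characters are separated by their blocks \cite{BMO}, and Brough, Liu and Paolini studied when principal blocks meet \cite{BLP}. Closest to our subject is the work of Olsson and Stanton \cite{OS}, who used simultaneous cores to decide when one block of $\fS_n$ is contained in a block for another prime. These results concern equalities, inclusions and intersections of blocks. The $\pi$-blocks depend on chains of intersections of arbitrary length, and to our knowledge they have not been determined for the symmetric groups, even when $\pi$ consists of two primes. In this paper we determine them for every $\pi$.

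One might hope to label a block by what remains when all hooks with lengths in $\pi$ have been removed. The $t$-core of an $s$-core is indeed a core for both $s$ and $t$ \cite{Olsson,Fayers}, but it is not an invariant of the block (see the remarks in \cite{Olsson}). For example, $(4,1)$ and $(3,2)$ have the same $3$-core, while their $2$-cores have different $3$-cores. The correct labels involve hook lengths which need not belong to $\pi$. Starting from $E_0=\pi$ and $n_0=0$, put
\[
s_k=\min E_k,\qquad E_{k+1}=E_k\cup\{a-s_k \mid a\in E_k,\ a>s_k\},\qquad n_{k+1}=n_k+s_k.
\]
We show that the $\pi$-blocks of $\fS_n$ correspond to the pairs $(k,\kappa)$ such that $\kappa$ is a partition of $n-n_k$ with no hook length in $E_k$ (Theorems \ref{classification} and \ref{hecke}). For a single prime this is Nakayama's rule, and $k$ is the weight. For two primes $s$ and $t$ the recursion is the Euclidean algorithm. In that case we find that there is only one block once $n>(s^2-1)(t^2-1)/24$, and we count the non-principal blocks in all degrees by a sum of rational Catalan numbers.

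Our arguments rely on collecting hooks in the first row of a partition, from which they can be removed again in pieces of a different length. This device was used for the lengths $2$ and $p$ by Barbier, Cox and De Visscher \cite{BCD} in finding the blocks of the periplectic Brauer algebra. The main new step is Proposition \ref{step}, which lowers $n$ at the cost of one step of the recursion.

Section \ref{Sec partitions} fixes our notation for partitions. In Section \ref{Sec hooks} we prove three lemmas about pairs of hooks, and in Section \ref{Sec Euclid} we deduce the combinatorial form of the classification. This is applied to Hecke algebras and symmetric groups in Section \ref{Sec Hecke}. Section \ref{Sec covers} deals with the alternating groups and, for odd primes, with the double covers of $\fS_n$. We end in Section \ref{Sec GL} with the general linear and unitary groups at non-defining primes.

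\medskip
{\it In what follows $E$ is a non-empty set of positive integers, possibly infinite, and $\pi$ is a non-empty set of primes.} We write $\langle E\rangle$ for the set of all finite sums of elements of $E$, including $0$. A commutative ring is \emph{connected} if it has exactly two idempotents. Every non-zero commutative noetherian ring is a finite product of connected rings.

\section{Partition combinatorics}\label{Sec partitions}

We use the standard facts about hooks and cores in \cite[Section 2.7]{JK}. We write $|\lambda|$ for the size of a partition $\lambda$ and $\lambda^T$ for its transpose. The \emph{beta-set} of $\lambda$ is
\[
\beta(\lambda)=\{\lambda_i-i\mid i\geq 1\}\subset\ZZ,
\]
and we picture it by placing a bead at each of these positions.

For $a>0$ we write $\nu\to_a\lambda$ if $\lambda$ is obtained from $\nu$ by adding a rim hook of length $a$. This happens precisely when $\beta(\lambda)$ is obtained from $\beta(\nu)$ by moving a bead from a position $y$ to the empty position $y+a$. We denote this move by $y\mapsto y+a$. If there is no $\nu$ with $\nu\to_a\lambda$, then $\lambda$ is an \emph{$a$-core}. Removing rim hooks of length $a$ from any partition for as long as possible leads to an $a$-core, and this does not depend on the choices made. An \emph{$E$-core} is a partition which is an $a$-core for every $a\in E$.

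For $r\geq0$, let $\nu^{+r}$ be the partition obtained by adding $r$ boxes to the first row of $\nu$. On the beta-set this moves the largest bead. We have
\begin{equation}\label{row}
(\nu^{+r})^{+r'}=\nu^{+(r+r')},\qquad\text{and}\qquad \nu\to_r\nu^{+r}\ \text{ if } r>0.
\end{equation}

\begin{definition}\label{linked}
Let $\sim_E$ be the smallest equivalence relation on partitions such that $\lambda\sim_E\lambda'$ whenever $\nu\to_a\lambda$ and $\nu\to_a\lambda'$ for some $\nu$ and some $a\in E$. Its equivalence classes are the \emph{$E$-classes}.
\end{definition}

The partitions in an $E$-class all have the same size, which we call the \emph{degree} of the class. An $E$-core forms a class by itself. If $\nu\to_a\lambda$ with $a\in E$, then $\lambda\sim_E\nu^{+a}$ by \eqref{row}.

\section{Adding and removing hooks}\label{Sec hooks}

We first show that, up to equivalence, it does not matter where or in which order hooks are added.

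\begin{lemma}\label{two hooks}
Let $a,b\in E$. If $\nu\to_a\mu\to_b\lambda$, then $\lambda\sim_E\nu^{+(a+b)}$.
\end{lemma}

\begin{proof}
Let $y\mapsto y+a$ be the move from $\nu$ to $\mu$, and let $z$ be the largest bead of $\nu$. All partitions $\lambda$ with $\mu\to_b\lambda$ are equivalent, so we are free to choose one of them.

\emph{Case 1: $y=z$ or $y+a\neq z+b$.} If $y=z$, take $\lambda=\mu^{+b}=\nu^{+(a+b)}$. Otherwise the moves $y\mapsto y+a$ and $z\mapsto z+b$ involve four distinct positions. Making both of them gives a partition $\lambda$ with $\mu\to_b\lambda$ and $\nu^{+b}\to_a\lambda$. Hence $\lambda\sim_E\nu^{+(a+b)}$.

\emph{Case 2: $y<z$ and $y+a=z+b$.} Here $a>b$. Take $\lambda=\mu^{+b}$, which is obtained from $\nu$ by the move $y\mapsto y+a+b$. If $y+b\notin\beta(\nu)$, we can reach $\lambda$ by moving $y\mapsto y+b$ and then $y+b\mapsto y+a+b$. As $y+b\neq z+a$, Case 1 applies to these two moves, with $a$ and $b$ interchanged. If $y+b\in\beta(\nu)$, we can reach $\lambda$ by moving $y+b\mapsto y+a+b$ and then $y\mapsto y+b$. As $y+a+b\neq z+b$, Case 1 applies again.
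\end{proof}

\begin{corollary}\label{congruence}
\leavevmode
\begin{enumerate}
\item If $\mu\sim_E\mu'$ and $r\in\langle E\rangle$, then $\mu^{+r}\sim_E(\mu')^{+r}$.
\item If $\lambda$ is obtained from $\nu$ by successively adding rim hooks with lengths in $E$, and $r=|\lambda|-|\nu|$, then $\lambda\sim_E\nu^{+r}$.
\item The relation $\sim_E$ is generated by the relations of having the same size and the same $a$-core, for $a\in E$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) we may assume that $r\in E$, and that $\nu\to_a\mu$ and $\nu\to_a\mu'$ with $a\in E$. Then both $\mu^{+r}$ and $(\mu')^{+r}$ are equivalent to $\nu^{+(a+r)}$ by Lemma \ref{two hooks}. Part (2) follows from (1) by induction on the number of hooks. By (2), every partition of $n$ with $a$-core $\kappa$ is equivalent to $\kappa^{+(n-|\kappa|)}$. Conversely, the partitions $\lambda$ and $\lambda'$ in Definition \ref{linked} have the same size and the same $a$-core. This proves (3).
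\end{proof}

The statement about cores in the next result is well known; see \cite{KN}.

\begin{proposition}\label{semigroup}
The $E$-cores and the $E$-classes depend only on $\langle E\rangle$.
\end{proposition}

\begin{proof}
Let $c,c'>0$ and consider a move $y\mapsto y+c+c'$. It is the composite of the moves $y\mapsto y+c$ and $y+c\mapsto y+c+c'$, taken in this order if $y+c$ is empty and in the opposite order if not. By induction, a rim hook with length in $\langle E\rangle$ can be added by successively adding rim hooks with lengths in $E$. Therefore $E$ and $\langle E\rangle\setminus\{0\}$ have the same cores, and by Corollary \ref{congruence}(2) they have the same classes.
\end{proof}

The remaining two lemmas concern hooks whose length is a difference of two others.

\begin{lemma}\label{difference}
Suppose that $\nu\to_d\mu$, and that $r$ and $r+d$ both lie in $E$. Then $\mu^{+r}\sim_E\nu^{+(r+d)}$.
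\end{lemma}

\begin{proof}
Let $y\mapsto y+d$ be the move from $\nu$ to $\mu$, and put $m=y+d+r$.

If $m\notin\beta(\nu)$, apply the move $y\mapsto m$ to $\nu$. This gives a partition $\lambda$ with $\nu\to_{r+d}\lambda$ and $\mu\to_r\lambda$. Hence $\mu^{+r}\sim_E\lambda\sim_E\nu^{+(r+d)}$.

If $m\in\beta(\nu)$, move the bead of $\nu$ at $m$ down to $y+d$. This gives a partition $\eta$ with $\eta\to_r\nu$ and $\eta\to_{r+d}\mu$. By Corollary \ref{congruence}(2), both $\mu^{+r}$ and $\nu^{+(r+d)}$ are equivalent to $\eta^{+(2r+d)}$.
\end{proof}

\begin{lemma}\label{overlap}
Suppose that $\nu\to_a\lambda$ and $\nu'\to_{a'}\lambda$, where $\nu\neq\nu'$ and $a\geq a'$. Then one of the following holds.
\begin{enumerate}
\item There is a partition $\eta$ with $\eta\to_{a'}\nu$ and $\eta\to_a\nu'$.
\item We have $a>a'$ and $\nu\to_{a-a'}\nu'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the two moves be $y\mapsto y+a$ and $y'\mapsto y'+a'$. The positions $y$ and $y'$ are empty in $\beta(\lambda)$, while $y+a$ and $y'+a'$ are occupied. If these four positions are distinct, then undoing both moves gives a partition $\eta$ as in (1). Otherwise $y=y'$ or $y+a=y'+a'$, and in either case $a>a'$ because $\nu\neq\nu'$. In the first case $\nu'$ is obtained from $\nu$ by the move $y+a'\mapsto y+a$. In the second it is obtained by the move $y\mapsto y'$. Both moves have length $a-a'$.
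\end{proof}

\section{The Euclidean algorithm}\label{Sec Euclid}

Let $s=\min E$ and define
\[
E'=E\cup\{a-s\mid a\in E,\ a>s\}.
\]

\begin{proposition}\label{step}
The map $\mu\mapsto\mu^{+s}$ induces a bijection from the $E'$-classes of degree $n-s$ to those $E$-classes of degree $n$ which do not consist of an $E$-core.

The inverse is given as follows. If $\nu\to_a\lambda$ with $a\in E$, then the $E$-class of $\lambda$ corresponds to the $E'$-class of $\nu^{+(a-s)}$.
\end{proposition}

\begin{proof}
We first check that the map is well defined on classes. Suppose that $\nu\to_d\mu$ and $\nu\to_d\mu'$ with $d\in E'$. If $d\in E$, then $\mu^{+s}$ and $(\mu')^{+s}$ are both $E$-equivalent to $\nu^{+(d+s)}$ by Lemma \ref{two hooks}. If $d\notin E$, then $d+s\in E$, and the same conclusion follows from Lemma \ref{difference} with $r=s$. Note also that $\mu^{+s}$ is not an $E$-core.

Now let $\lambda$ be a partition which is not an $E$-core. Choose $\nu\to_a\lambda$ with $a\in E$, and let $\theta(\lambda)$ be the $E'$-class of $\nu^{+(a-s)}$. We claim that $\theta(\lambda)$ does not depend on the choice. Let $\nu'\to_{a'}\lambda$ be a different choice, where we may assume that $a\geq a'$. We must show that
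\begin{equation}\label{claim}
\nu^{+(a-s)}\sim_{E'}(\nu')^{+(a'-s)}.
\end{equation}

Suppose that Lemma \ref{overlap}(1) holds. The numbers $a$ and $a'$ lie in $E'$, and each of $a-s$ and $a'-s$ is zero or lies in $E'$. So Corollary \ref{congruence}(2), applied to $E'$, shows that both sides of \eqref{claim} are $E'$-equivalent to $\eta^{+(a+a'-s)}$.

Suppose instead that $\nu\to_{a-a'}\nu'$. If $a'=s$, then $a-a'\in E'$, and \eqref{claim} holds by the definition of $\sim_{E'}$. If $a'>s$, then $a'-s$ and $a-s$ both lie in $E'$. In this case \eqref{claim} is Lemma \ref{difference} for the set $E'$, with $r=a'-s$ and $d=a-a'$. This proves the claim.

If $\nu\to_a\lambda$ and $\nu\to_a\lambda'$ with $a\in E$, then we may use $\nu$ to compute both $\theta(\lambda)$ and $\theta(\lambda')$. Hence $\theta$ is constant on $E$-classes. Using $\mu\to_s\mu^{+s}$, we see that $\theta(\mu^{+s})$ is the class of $\mu$. In the other direction, $(\nu^{+(a-s)})^{+s}=\nu^{+a}\sim_E\lambda$. So the two maps are mutually inverse.
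\end{proof}

We now iterate. Put
\[
E_0=E,\qquad E_{k+1}=(E_k)',\qquad s_k=\min E_k,\qquad n_k=s_0+\dots+s_{k-1}.
\]

\begin{definition}
An \emph{$E$-label} of degree $n$ is a pair $(k,\kappa)$, where $k\geq0$ and $\kappa$ is an $E_k$-core with $|\kappa|+n_k=n$.
\end{definition}

\begin{theorem}\label{classification}
Sending $(k,\kappa)$ to the class of $\kappa^{+n_k}$ defines a bijection from the $E$-labels of degree $n$ to the $E$-classes of degree $n$.
\end{theorem}

\begin{proof}
We use induction on $n$, for all sets $E$ at once. The labels with $k=0$ correspond to the classes which consist of an $E$-core. By Proposition \ref{step} the other classes correspond to the $E_1$-classes of degree $n-s_0$, and by induction these correspond to the $E_1$-labels $(k-1,\kappa)$ of that degree. Such a pair is an $E_1$-label of degree $n-s_0$ exactly when $(k,\kappa)$ is an $E$-label of degree $n$. The resulting $E$-class is that of $(\kappa^{+(n_k-s_0)})^{+s_0}=\kappa^{+n_k}$.
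\end{proof}

Proposition \ref{step} also tells us how to find the label of a given partition $\lambda$. Begin with $k=0$. If $\lambda$ is an $E_k$-core, then the label is $(k,\lambda)$. If not, remove any rim hook whose length $a$ lies in $E_k$, add any rim hook of length $a-s_k$ (or nothing if $a=s_k$), and repeat with $k+1$ in place of $k$. This procedure has two immediate consequences.
\begin{itemize}
\item If $\lambda$ has label $(k,\kappa)$, then $\lambda^T$ has label $(k,\kappa^T)$.
\item The \emph{principal} class, which contains $(n)$, has label $(k,(n-n_k))$, where $n_k\leq n<n_{k+1}$.
\end{itemize}

\begin{remark}
By Proposition \ref{semigroup}, only the semigroups $\langle E_k\rangle$ matter. We may therefore replace $E'$ by the smaller set $\{s\}\cup\{a-s\mid a\in E,\ a>s\}$. When $\gcd E=1$, the semigroups $\langle E_k\rangle$ are the successive blow-ups of the numerical semigroup $\langle E\rangle$, and $(s_k)$ is its multiplicity sequence \cite{Lipman,GHKR}.
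\end{remark}

Suppose that $E=\{s,t\}$, where $2\leq s<t$ are coprime. Let $K$ be the least index with $s_K=1$. For $k<K$ we have $\langle E_k\rangle=\langle s_k,t_k\rangle$ with $s_k<t_k$ coprime, and the next pair of generators is $s_k$ and $t_k-s_k$. We will use two known facts about the $\{s,t\}$-cores. Their number \cite{Anderson} and their largest size \cite{OS} are respectively
\[
C(s,t)=\frac{1}{s+t}\binom{s+t}{s}\qquad\text{and}\qquad N(s,t)=\frac{(s^2-1)(t^2-1)}{24}.
\]

\begin{corollary}\label{two moduli}
Let $E=\{s,t\}$, where $2\leq s<t$ are coprime.
\begin{enumerate}
\item There is only one $E$-class of degree $n$ if $n>N(s,t)$. There is more than one of degree $N(s,t)$, unless $(s,t)=(2,3)$.
\item The total number of non-principal $E$-classes, in all degrees, is
\[
\sum_{k=0}^{K-1}\bigl(C(s_k,t_k)-s_k\bigr).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For $k\geq K$ the only $E_k$-core is the empty partition. So there is at most one label with $k\geq K$ in each degree, and it is principal.

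If $k+1<K$, then $t_k\geq s_k+2$. Since $s_k\geq2$ and $t_k$ is coprime to $s_k$, this gives $(s_k^2-1)(2t_k-s_k)\geq24$. Therefore
\[
N(s_k,t_k)-N(s_k,t_k-s_k)=\frac{s_k(s_k^2-1)(2t_k-s_k)}{24}\geq s_k.
\]
By induction $n_k+N(s_k,t_k)\leq N(s,t)$ for all $k<K$, so every label with $k<K$ has degree at most $N(s,t)$. An $E$-core of size $N(s,t)$ forms a class by itself, and there are other partitions of this size unless $(s,t)=(2,3)$. This proves (1).

For each $k<K$ there are $C(s_k,t_k)$ labels $(k,\kappa)$. Exactly $s_k$ of them are principal, namely those with $\kappa=(m)$ and $0\leq m<s_k$. This proves (2).
\end{proof}

\section{Blocks of Hecke algebras and symmetric groups}\label{Sec Hecke}

Let $R$ be a commutative ring and let $q$ be a unit of $R$. The Hecke algebra $H_n$ is the $R$-algebra with generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i-q)(T_i+1)=0$. For $q=1$ it is the group algebra $R\fS_n$. For $c\in\ZZ$, let $[c]$ be the Laurent polynomial $(x^c-1)/(x-1)$ evaluated at $x=q$.

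For a maximal ideal $\fm$ of $R$, let $e(\fm)$ be the least $e>0$ with $[e]\in\fm$, and put $e(\fm)=\infty$ if there is none. Thus $[c]\equiv[c']$ modulo $\fm$ precisely when $c\equiv c'$ modulo $e(\fm)$, where congruence modulo $\infty$ means equality. Let $E(R,q)$ be the set of finite values of $e(\fm)$. In particular, $E(R,1)$ is the set of primes which are not invertible in $R$.

We need the following results, for which we refer to \cite[Chapters 3 and 5]{Mathas}. The first two hold over the ring of Laurent polynomials with integer coefficients, and hence over $R$ by base change. Recall that the box in row $i$ and column $j$ of a partition has \emph{content} $j-i$.

\begin{enumerate}[label=(H\arabic*)]
\item For each partition $\lambda$ of $n$ there is a Specht module $S^\lambda$, which is non-zero and free of finite rank over $R$, and whose formation commutes with base change. The regular module has a filtration by at most $n!$ Specht modules.
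\item If $f$ is a symmetric polynomial in $n$ variables, then its value at the Jucys--Murphy elements is central in $H_n$. It acts on $S^\lambda$ by the scalar $\omega_\lambda(f)=f([c_1],\dots,[c_n])$, where $c_1,\dots,c_n$ are the contents of the boxes of $\lambda$.
\item Over $R/\fm$, each Specht module lies in a single block. If $e=e(\fm)$ is finite, then $S^\lambda$ and $S^\mu$ lie in the same block if and only if $\lambda$ and $\mu$ have the same $e$-core \cite{DJ,JM}.
\end{enumerate}

Two partitions of $n$ have the same $e$-core if and only if they have the same multiset of contents modulo $e$ \cite[2.7.41]{JK}. The multiset of contents itself determines the partition.

\begin{theorem}\label{hecke}
Let $R$ be a connected commutative ring, let $q$ be a unit of $R$, and suppose that $E=E(R,q)$ is non-empty. Then the blocks of $H_n$ are in bijection with the $E$-labels of degree $n$. The Specht module $S^\lambda$ lies in the block given by the label of $\lambda$.
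\end{theorem}

\begin{proof}
By Theorem \ref{classification} it is enough to match the primitive central idempotents of $H_n$ with the $E$-classes of degree $n$.

Let $Z$ be the $R$-algebra of symmetric polynomials in $n$ variables, and let $I_\lambda$ be the kernel of $\omega_\lambda\colon Z\to R$. Suppose that $I_\lambda+I_\mu$ lies in a maximal ideal $\mathfrak{M}$ of $Z$. Since $Z/I_\lambda\cong R$, the ideal $\fm=\mathfrak{M}\cap R$ is maximal in $R$. For $f\in Z$, both $f-\omega_\lambda(f)$ and $f-\omega_\mu(f)$ lie in $\mathfrak{M}$, and so $\omega_\lambda(f)\equiv\omega_\mu(f)$ modulo $\fm$. Taking for $f$ the elementary symmetric polynomials, we find that $\lambda$ and $\mu$ have the same contents modulo $e(\fm)$. Hence $\lambda\sim_E\mu$ by Corollary \ref{congruence}(3).

It follows that the ideals $\prod_{\lambda\in B}I_\lambda^{n!}$, as $B$ runs over the $E$-classes of degree $n$, are pairwise comaximal. Their product annihilates $H_n$ by (H1) and (H2). The Chinese remainder theorem now provides orthogonal central idempotents $f_B$ of $H_n$ with sum $1$, such that $f_B$ acts on $S^\lambda$ as $1$ if $\lambda\in B$ and as $0$ otherwise.

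It remains to show that any central idempotent $f$ of $H_n$ is a sum of some of the $f_B$. The $R$-module $fS^\lambda$ is finitely generated and projective, and it has constant rank because $R$ is connected. By (H3), $f$ acts as $0$ or $1$ on the reduction of $S^\lambda$ modulo a maximal ideal. So the rank of $fS^\lambda$ is either zero or that of $S^\lambda$, and $f$ acts on $S^\lambda$ itself as $0$ or $1$. By (H3) and Corollary \ref{congruence}(3), this scalar depends only on the $E$-class of $\lambda$.

Let $f'$ be the sum of the $f_B$ over the classes for which the scalar is $1$. Then $g=f-f'$ annihilates every Specht module, and so is nilpotent by (H1). But $g^3=g$, since $g$ is a difference of commuting idempotents. Therefore $g=0$.
\end{proof}

If $E(R,q)$ is empty, the same proof shows that each block contains a single Specht module.

\begin{corollary}\label{symmetric}
Let $R$ be a connected commutative ring, and suppose that the set $\pi$ of primes which are not invertible in $R$ is non-empty. Then the blocks of $R\fS_n$ are indexed by the $\pi$-labels of degree $n$.

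If $\pi$ contains two primes $s<t$, then $R\fS_n$ is indecomposable for all $n>(s^2-1)(t^2-1)/24$. This bound is sharp when $\pi=\{s,t\}\neq\{2,3\}$.
\end{corollary}

\begin{proof}
Take $q=1$ in Theorem \ref{hecke}. Every $\pi$-class is a union of $\{s,t\}$-classes, so the second part follows from Corollary \ref{two moduli}.
\end{proof}

By Nakayama's rule and Corollary \ref{congruence}(3), the $\pi$-classes of degree $n$ are also the $\pi$-blocks of $\fS_n$. We can say exactly when an extra prime makes no difference to them.

\begin{corollary}
Let $p$ be a prime. Every $p$-block of every symmetric group is contained in a $\pi$-block if and only if $p\in\langle\pi\rangle$.
\end{corollary}

\begin{proof}
If $p\in\langle\pi\rangle$, apply Proposition \ref{semigroup}. If not, consider the set
\[
\{-x\mid x\in\langle\pi\rangle\}\cup\{x\in\ZZ\mid x<-p\}.
\]
It is closed under subtracting elements of $\pi$, and it contains $0$ but not $-p$. A translate of it is therefore the beta-set of a $\pi$-core $\lambda$ such that $\nu\to_p\lambda$ for some $\nu$. The partition $\lambda$ is alone in its $\pi$-block. It is not alone in its $p$-block, since adding $p$ boxes to the first row or to the first column of $\nu$ gives two different partitions.
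\end{proof}

We give two examples. For $\pi=\{5,7\}$ the algorithm runs as follows.
\[
\begin{array}{c|c|c|c}
k&\langle E_k\rangle&n_k&E_k\text{-cores}\\ \hline
0&\langle5,7\rangle&0&66\text{ partitions, of size at most }48\\
1&\langle2,5\rangle&5&\varnothing,\ (1),\ (2,1)\\
2&\langle2,3\rangle&7&\varnothing,\ (1)\\
\geq3&\langle1\rangle&k+6&\varnothing
\end{array}
\]
So apart from the principal blocks and the $\{5,7\}$-cores, just one $\pi$-block occurs among all the symmetric groups. It has degree $8$ and label $(1,(2,1))$, and it consists of $(7,1)$, $(5,3)$, $(3,3,2)$, $(2^3,1^2)$ and $(2,1^6)$.

For $\pi=\{2,p\}$ with $p$ odd, the non-principal blocks of degree $n$ are labelled by the staircases $\rho=(r,r-1,\dots,1)$ such that $r\geq2$, $n-|\rho|=2k\geq0$ and $2r-1<p-2k$. These are the staircases which label the non-principal blocks of the periplectic Brauer algebra in \cite{BCD}.

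\section{Alternating groups and double covers}\label{Sec covers}

\subsection*{Alternating groups}

Let $n\geq2$. The characters of $\fS_n$ labelled by $\lambda$ and $\lambda^T$ have the same restriction to the alternating group $\fA_n$. This restriction is irreducible if $\lambda\neq\lambda^T$, and has two irreducible constituents otherwise. The $p$-blocks are as follows \cite[6.1.46]{JK}. If $\lambda$ is a $p$-core, then each constituent forms a block by itself. If not, the constituents lie in a single block, which is made up of the constituents for all partitions with the same $p$-core as $\lambda$ or $\lambda^T$.

\begin{theorem}
Let $n\geq2$. Each orbit of the involution $(k,\kappa)\mapsto(k,\kappa^T)$ on the $\pi$-labels of degree $n$ gives one $\pi$-block of $\fA_n$, except that a label $(0,\kappa)$ with $\kappa=\kappa^T$ gives two. Every $\pi$-block arises exactly once in this way.
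\end{theorem}

\begin{proof}
If $\lambda$ is a $\pi$-core, each constituent is alone in its $p$-block for all $p\in\pi$, and so forms a $\pi$-block. For any other $\lambda$, the constituents share a $p$-block for some $p\in\pi$. The $\pi$-blocks of these characters therefore correspond to the classes of the equivalence relation generated by $\sim_\pi$ and transposition. Now use Theorem \ref{classification} and the effect of transposition on labels.
\end{proof}

\subsection*{Strict partitions}

We regard a strict partition as a finite set of positive integers, and write $\sd$ for symmetric difference. For strict partitions and $a>0$ we now write $\nu\to_a\lambda$ if
\[
|\lambda|=|\nu|+a\qquad\text{and}\qquad\nu\sd\lambda\text{ has at most two elements.}
\]
Thus we may insert a part $a$, increase a part by $a$, or insert two parts with sum $a$. For odd $a$ this is the usual addition of an $a$-bar. We allow even $a$ as well, since the sets $E_k$ may contain even numbers when $E$ does not.

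We define $\nu^{+r}$ by adding $r$ to the largest part of $\nu$, taken to be $0$ if $\nu$ is empty. Then \eqref{row} holds. With this meaning of $\to_a$, our earlier definitions give the notions of \emph{strict} $E$-core, $E$-class and $E$-label. The strict $E_k$-cores must be computed from the sets $E_k$ themselves, as Proposition \ref{semigroup} fails here: one can remove a bar of length $4$ from $(3,1)$, but none of length $2$.

Call an integer $u$ \emph{addable} to $\nu$ if $u=0$, or $u>0$ and $u\notin\nu$, or $u<0$ and $-u\in\nu$. At least one of $u$ and $-u$ is addable. For addable $u$, let $\nu*u=\nu\sd\{|u|\}$ if $u\neq0$, and let $\nu*0=\nu$. In each case the size changes by $u$. Then $\nu\to_a\lambda$ exactly when $\lambda=\nu*u*v$ for two distinct integers $u$ and $v$, both addable to $\nu$, with $u+v=a$. We call $\{u,v\}$ an \emph{$a$-bar} for $\nu$. If $u>v$, then $u>|v|$.

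\begin{proposition}\label{strict lemmas}
Lemmas \ref{two hooks}, \ref{difference} and \ref{overlap} hold for strict partitions.
\end{proposition}

\begin{proof}
We begin with Lemma \ref{two hooks}. Let $\mu=\nu*u*v$, where $\{u,v\}$ is an $a$-bar and $u>v$, and let $z$ be the largest element of $\nu\cup\{0\}$. As before, we may choose which $\lambda$ with $\mu\to_b\lambda$ to consider.

\emph{Case 1: $-z\in\{u,v\}$ or $z+b\notin\{u,v\}$.} If $-z\in\{u,v\}$, then $\mu=\nu^{+a}$, and we take $\lambda=\nu^{+(a+b)}$. Otherwise $\nu\sd\mu$ is disjoint from $\nu\sd\nu^{+b}$. Then $\lambda=\nu^{+b}*u*v$ satisfies $\mu\to_b\lambda$ and $\nu^{+b}\to_a\lambda$, so $\lambda\sim_E\nu^{+(a+b)}$.

In the remaining cases $z+b\in\{u,v\}$ and $-z\notin\{u,v\}$. In particular $a\neq b$ and $v\leq z+b\leq u$.

\emph{Case 2: $2v\neq b$.} Take $\lambda=\mu^{+b}=\nu*(u+b)*v$, and put $m=b-v$. Then $m\neq v$ and $|m|<u+b$.

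Suppose that $m$ is addable to $\nu$. Then $\{v,m\}$ is a $b$-bar for $\nu$, and $\nu*v*m\to_a\lambda$. This bar does not contain $z+a$. Indeed, $v=z+a$ would give $u=-z$. If $m=z+a$, then $u=z+2a-b$ and $v=b-z-a$, and neither of these equals $z+b$. So Case 1 applies, with $a$ and $b$ interchanged.

Suppose instead that $-m$ is addable to $\nu$. Then $\{u+b,-m\}$ is an $a$-bar for $\nu$, and $\nu*(u+b)*(-m)\to_b\lambda$. As $-m\leq z<z+b<u+b$, Case 1 applies to this bar.

\emph{Case 3: $2v=b$.} Here $u=z+b$, $a>b$, $v\notin\nu$ and $\mu=\nu\cup\{v,z+b\}$.

If $3v\notin\nu$, take $\lambda=\nu\cup\{3v,z+b\}$. The two new parts are distinct because $z\neq v$. We have $\mu\to_b\lambda$ and $\nu^{+b}\to_a\lambda$, as required.

If $3v\in\nu$, then $\nu\cup\{0\}$ meets the residue classes of both $0$ and $v$ modulo $b$. Choose one of these two classes which does not contain $z$, and let $x$ be the largest element of $\nu\cup\{0\}$ in it. Then $\{-x,x+b\}$ is a $b$-bar for $\nu$, and $\{x,x+b\}$ is disjoint from $\{v,z+b\}$. Put $\mu'=\nu*(-x)*(x+b)$ and $\lambda=\mu'\cup\{v,z+b\}$. Then $\mu\to_b\lambda$ and $\nu\to_b\mu'\to_a\lambda$. Since $x+b<z+a$, Case 1 applies, with $a$ and $b$ interchanged.

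This proves Lemma \ref{two hooks}. Parts (1) and (2) of Corollary \ref{congruence} follow from it as before.

For Lemma \ref{difference}, write $\mu=\nu*u*v$, where $\{u,v\}$ is a $d$-bar and $u>v$, and put $m=u+r$. If $m\notin\nu$, then $\lambda=\nu*m*v$ satisfies $\nu\to_{r+d}\lambda$ and $\mu\to_r\lambda$. If $m\in\nu$, then $\eta=\nu*(-m)*u$ satisfies $\eta\to_r\nu$ and $\eta\to_{r+d}\mu$. The rest of the proof is unchanged.

For Lemma \ref{overlap}, let $D=\nu\sd\lambda$ and $D'=\nu'\sd\lambda$. If these sets are disjoint, then $\eta=\lambda\sd D\sd D'$ satisfies (1). Otherwise $\nu\sd\nu'=D\sd D'$ consists of one or two positive integers. Then $|\nu|\neq|\nu'|$, and so (2) holds.
\end{proof}

\subsection*{Spin characters}

Let $n\geq4$ and let $\widetilde{\fS}_n$ be a Schur double cover of $\fS_n$. A strict partition $\lambda$ of $n$ with $l(\lambda)$ parts labels one irreducible spin character if $n-l(\lambda)$ is even, and two if it is odd. For an odd prime $p$, no $p$-block contains both spin and non-spin characters, and the blocks of non-spin characters are those of $\fS_n$.

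The $p$-blocks of spin characters were found by Humphreys \cite{Humphreys} and Cabanes \cite{Cabanes}. If $\lambda$ is a $p$-bar core, each character labelled by $\lambda$ forms a block by itself. Otherwise the characters labelled by the strict partitions of $n$ with the same $p$-bar core as $\lambda$ form a single block.

\begin{theorem}\label{spin}
Let $\pi$ be a set of odd primes and let $n\geq4$. Each strict $\pi$-label of degree $n$ gives one $\pi$-block of spin characters of $\widetilde{\fS}_n$, except that a label $(0,\kappa)$ with $n-l(\kappa)$ odd gives two. Every such $\pi$-block arises exactly once in this way.
\end{theorem}

\begin{proof}
The proofs of Proposition \ref{step} and Theorem \ref{classification} use only \eqref{row}, Corollary \ref{congruence}(2) and the three lemmas in Proposition \ref{strict lemmas}. They therefore hold for strict partitions, and the strict $\pi$-classes are indexed by the strict $\pi$-labels.

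As in Corollary \ref{congruence}(3), these classes are generated by the relations of having the same size and the same $p$-bar core, for $p\in\pi$. Two spin characters labelled by the same $\lambda$ share a $p$-block for some $p\in\pi$, unless $\lambda$ is a strict $\pi$-core. In that case each of them forms a $\pi$-block.
\end{proof}

\section{General linear and unitary groups}\label{Sec GL}

In this section $q$ is a prime power and $\pi$ is a set of primes not dividing $q$. Let $G=GL_n(q)$ and $\epsilon=1$, or $G=GU_n(q)$ and $\epsilon=-1$. Let $\cF$ be the set of orbits of the map $\xi\mapsto\xi^{\epsilon q}$ on $\overline{\mathbb{F}}_q^{\times}$. The irreducible characters of $G$ are labelled by the functions $\bl$ from $\cF$ to the set of partitions such that
\[
\sum_{\Gamma\in\cF}|\Gamma|\,|\bl(\Gamma)|=n.
\]

The elements of an orbit all have the same multiplicative order, which we call the \emph{order} of the orbit. For a set of primes $\sigma$, a \emph{$\sigma'$-orbit} is one whose order is divisible by no prime in $\sigma$. Taking the $\sigma'$-parts of the elements of $\Gamma$ gives a $\sigma'$-orbit $\Gamma_{\sigma'}$, whose size divides $|\Gamma|$. For a $\sigma'$-orbit $\Delta$, put
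\begin{equation}\label{mult}
m_\sigma(\bl,\Delta)=\sum_{\Gamma\,:\,\Gamma_{\sigma'}=\Delta}\frac{|\Gamma|}{|\Delta|}\,|\bl(\Gamma)|.
\end{equation}
This is the multiplicity of $\Delta$ in the $\sigma'$-part of the semisimple element attached to $\bl$. For a prime $\ell$ not dividing $q$, let $e_\ell(\Delta)$ be the multiplicative order of $(\epsilon q)^{|\Delta|}$ modulo $\ell$.

The $\ell$-blocks of $G$ were determined by Fong and Srinivasan \cite{FS} for odd $\ell$, and by Brou\'e \cite{Broue} in general. The characters $\bl$ and $\bmu$ lie in the same $\ell$-block if and only if, for every $\ell'$-orbit $\Delta$,
\begin{equation}\label{FS}
\begin{gathered}
m_\ell(\bl,\Delta)=m_\ell(\bmu,\Delta),\quad\text{and}\\
\bl(\Delta)\text{ and }\bmu(\Delta)\text{ have the same }e_\ell(\Delta)\text{-core.}
\end{gathered}
\end{equation}

For a $\pi'$-orbit $\Delta$, define
\[
E_\Delta=\{e_\ell(\Delta)\mid\ell\in\pi\},\qquad
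\widehat{\bl}(\Delta)=\bl(\Delta)^{+(m_\pi(\bl,\Delta)-|\bl(\Delta)|)}.
\]
We set $\widehat{\bl}(\Gamma)=\varnothing$ for all other orbits, so that $\widehat{\bl}$ also labels a character of $G$.

\begin{theorem}\label{GL}
The characters $\bl$ and $\bmu$ lie in the same $\pi$-block of $G$ if and only if $\widehat{\bl}(\Delta)\sim_{E_\Delta}\widehat{\bmu}(\Delta)$ for every $\pi'$-orbit $\Delta$.

Consequently the $\pi$-blocks of $G$ are indexed by the ways of choosing an $E_\Delta$-label, of some degree $d_\Delta\geq0$, for each $\pi'$-orbit $\Delta$, such that $\sum_\Delta|\Delta|\,d_\Delta=n$.
\end{theorem}

\begin{proof}
We start with an observation. Suppose that $\ell$ divides the order of $\Gamma$, and that $|\Delta|$ divides $|\Gamma|$. Then $(\epsilon q)^{|\Gamma|}\equiv1$ modulo $\ell$, and so
\begin{equation}\label{divides}
e_\ell(\Delta)\text{ divides }|\Gamma|/|\Delta|.
\end{equation}
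In particular, each term with $\Gamma\neq\Delta$ in the sum \eqref{mult} for $\sigma=\pi$ lies in $\langle E_\Delta\rangle$.

Suppose that $\bl$ and $\bmu$ lie in the same $\ell$-block for some $\ell\in\pi$, and let $\Delta$ be a $\pi'$-orbit. By \eqref{FS}, the two characters give the same value $m$ of $m_\ell(-,\Delta)$. They also give the same value $m+r$ of $m_\pi(-,\Delta)$, since the $\ell'$-part of a semisimple element determines its $\pi'$-part. Here $r$ is a sum of terms of \eqref{mult} with $\Gamma\neq\Delta$, so $r\in\langle E_\Delta\rangle$.

By \eqref{divides}, both $m-|\bl(\Delta)|$ and $m-|\bmu(\Delta)|$ are multiples of $e_\ell(\Delta)$. Hence, by \eqref{FS},
\[
\bl(\Delta)^{+(m-|\bl(\Delta)|)}\qquad\text{and}\qquad\bmu(\Delta)^{+(m-|\bmu(\Delta)|)}
\]
are partitions of $m$ with the same $e_\ell(\Delta)$-core. They are therefore $E_\Delta$-equivalent. Adding $r$ boxes to their first rows and applying Corollary \ref{congruence}(1) gives $\widehat{\bl}(\Delta)\sim_{E_\Delta}\widehat{\bmu}(\Delta)$. This shows that the condition is necessary.

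For the converse, we first show that $\bl$ and $\widehat{\bl}$ lie in the same $\pi$-block. Suppose that $\bl(\Gamma)\neq\varnothing$ and that some $\ell\in\pi$ divides the order of $\Gamma$. Replace $\bl(\Gamma)$ by $\varnothing$, and add $|\bl(\Gamma)|\,|\Gamma|/|\Gamma_{\ell'}|$ boxes to the first row of $\bl(\Gamma_{\ell'})$. By \eqref{FS} and \eqref{divides} this does not change the $\ell$-block, and it does not change $\widehat{\bl}$. Each such step passes to an orbit of smaller order, so after finitely many steps we arrive at $\widehat{\bl}$.

Finally, consider a function supported on the $\pi'$-orbits. Replace its value at $\Delta$ by a partition of the same size with the same $e_\ell(\Delta)$-core, for some $\ell\in\pi$. By \eqref{FS} this does not change the $\ell$-block. If $\widehat{\bl}(\Delta)\sim_{E_\Delta}\widehat{\bmu}(\Delta)$ for all $\Delta$, then by Corollary \ref{congruence}(3) we can pass from $\widehat{\bl}$ to $\widehat{\bmu}$ by such replacements. So the condition is sufficient. The last statement now follows from Theorem \ref{classification}.
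\end{proof}

\end{document}
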